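\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\title[$L^2$ extension with gain via minimal extensions]{Minimal extensions and H\"ormander's inequality:\\ a short proof of $L^2$ extension with gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\noi}{\noindent}
\newcommand{\ms}{\medskip}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\D}{{\mathbb D}}
\newcommand{\di}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\relcomp}{\subset\subset}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{prop}[lem]{\sc Proposition}
\newtheorem{d-thm}[lem]{\sc Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{\sc Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{\sc Remark}

\begin{document}
\maketitle

\section*{Introduction}
\setcounter{section}{1}

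This note gives a short proof of the $L^2$ extension theorem with gain
of McNeal and Varolin \cite{mv-07}. We take the extension of least norm
for a suitable weight, and estimate it by a single application of
H\"ormander's inequality. No cut-off function, twisted identity or
positivity theorem for direct images is used, and the constant that
comes out is the optimal one.

The setting is as follows. Let $X$ be a connected complex manifold of
dimension $n+1$, and let $w$ be a holomorphic function with
$\sup_X|w|=1$ such that $Z=\{w=0\}$ is nonempty and $dw$ has no zeros on
$Z$. Suppose that $X-V$ is Stein for some analytic subset $V$ containing
no component of $Z$. Let $H\to X$ be a holomorphic line bundle with a
singular Hermitian metric $e^{-\kappa}$, and let $R$ be a locally
integrable function on $X$ with
\begin{equation}\label{curv}
\ii\di\dbar(\kappa+R+\log|w|^2)\ge0 .
\end{equation}
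As usual, $\kappa+R$ stands for its upper semicontinuous representative,
so that its values on $Z$ are upper limits from $X-Z$. We assume that it
is not identically $+\infty$ or $-\infty$ on any nonempty open subset of
$Z$.

For an $(m,0)$-form $\eta$ we write
$|\eta|^2=(\ii)^{m^2}\eta\wedge\bar\eta$. An \emph{extension} of
$f\in H^0(Z,H\otimes K_Z)$ is a holomorphic section $F$ of $H\otimes K_X$
with $F|Z=f\wedge dw$.

\begin{defn}\label{denom}
A \emph{denominator} is a continuous, strictly increasing function
$g:[1,\infty)\to(0,\infty)$ for which
$$
C(g):=\int_1^\infty\frac{dx}{g(x)}<+\infty .
$$
\end{defn}

\begin{thm}\label{main}
Let $g$ be a denominator. For every $\gamma>1$ and all sufficiently small
$\ve>0$ (depending on $\gamma$), put $\alpha=\gamma-\log(|w|^2+\ve^2)$
and suppose that
\begin{subequations}\label{berg}
\begin{align}
&\alpha-g^{-1}\left(e^{-R}g(\alpha)\right)\ \text{is plurisubharmonic, and}
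\label{berg-a}\\
&g^{-1}\left(e^{-R}g(1-\log|w|^2)\right)\ge1 .\label{berg-b}
\end{align}
\end{subequations}
Then every $f\in H^0(Z,H\otimes K_Z)$ with
$\int_Z|f|^2e^{-(R+\kappa)}<+\infty$ has an extension $F$ to $X$ such that
\begin{equation}\label{mainest}
\frac1{2\pi}\int_X\frac{|F|^2e^{-\kappa}}{|w|^2g\left(\log\frac e{|w|^2}\right)}
\le C(g)\int_Z|f|^2e^{-(R+\kappa)} .
\end{equation}
\end{thm}

If $g$ is the restriction of an increasing function on a larger interval,
such as $e^{x-1}$, then $g^{-1}$ may be taken to be the inverse of that
function.

\begin{rmk}
Theorem \ref{main} contains Theorem 1 of \cite{mv-07}. There $X$ is
K\"ahler, $g$ must also make an auxiliary quantity $K_\delta(g)\ge1/g(1)$
finite, and the constant is the larger number
$4\left(K_\delta(g)+\frac{1+\delta}{\delta}C(g)\right)$. We have spelled
out two hypotheses in the form in which they are used in \cite{mv-07}:
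``subharmonic'' there means plurisubharmonic, and ``$Z\not\subset V$''
applies to each component of $Z$. Section \ref{reading} shows that both
readings are forced.
\end{rmk}

Conditions \eqref{berg} serve only to produce a plurisubharmonic function
$\sigma$, and we deduce Theorem \ref{main} from the following statement.

\begin{thm}\label{core}
Let $e^{-\vp}$ be a singular metric for $H$ with plurisubharmonic local
weights, and let $\sigma$ be a plurisubharmonic function on $X$ such that
$$
t:=-\sigma-\log|w|^2\ge0 .
$$
Let $k:[0,\infty)\to(0,\infty)$ be continuous, nonincreasing and
integrable. Then every $f\in H^0(Z,H\otimes K_Z)$ with
$\int_Z|f|^2e^{-\vp}<+\infty$ has an extension $F$ to $X$ such that
\begin{equation}\label{coreest}
\frac1{2\pi}\int_X k(t)\frac{|F|^2e^{-\vp}}{|w|^2}
\le\|k\|_{L^1}\int_Z|f|^2e^{-\vp}.
\end{equation}
\end{thm}

What is new here is the proof. The constant $C(g)$, and the removal of
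the condition on $K_\delta(g)$, are due to Guan and Zhou
\cite[Corollary 3.20]{gz-15}, and Theorem \ref{core} is of the type they
prove. Our argument rests on Lemma \ref{key}, which we have not seen
elsewhere: if $L$ is increasing and log-concave, then the extension that
is minimal for the weight $L'(t)$ has nonpositive integral against
$L''(t)$. We now describe the earlier proofs and what we take from them.

\ms

\noi{\bf Twisted estimates:}
The original theorem of Ohsawa and Takegoshi \cite{ot-87} and the results
of \cite{mv-07} and \cite{gz-15} are proved by cutting off an extension
near $Z$ and correcting it by means of a twisted Bochner--Kodaira
inequality. In the last two papers the twisting functions are found by
solving ordinary differential equations. Our functions $L'$ and $L$ are,
up to a small perturbation, the first and second primitives of the gain.
These primitives appear in the solution of Guan and Zhou, whose
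admissibility condition is a log-concavity condition on the second one.

\ms

\noi{\bf Proofs from H\"ormander's estimate:}
Chen \cite{c-11} showed that the untwisted estimate suffices for the
Ohsawa--Takegoshi theorem, and B\l ocki \cite{bl-13} reached the optimal
constant by this route. They use the observation of Berndtsson and
Charpentier \cite{bc-00} that multiplying a minimal solution by a positive
function gives a minimal solution for another weight. We use it too. In
those proofs it is applied to the correction of a cut-off extension, and
the resulting cross terms have to be absorbed, with carefully tuned
auxiliary functions when the sharp constant is wanted. We apply it to a
\emph{holomorphic} form, so there are no cross terms.

\ms

\noi{\bf The method of Berndtsson and Lempert:}
In \cite{bl-16} the minimal extension is compared with an arbitrary fixed
one while the weight concentrates on $Z$, and we borrow this comparison.
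Their method was simplified by Hosono \cite{ho-19} and adapted to weights
with gain by Nguyen and Wang \cite{nw-21}. It requires Berndtsson's theorem
on the positivity of direct images, a dual description of the minimal
norm, and asymptotic bounds for dual norms. Lemma \ref{key} replaces all
three. It is also close in spirit to Guan's concavity theorem for minimal
$L^2$ integrals \cite{g-19}.

\ms

\noi{\bf Extension from division:}
Albesiano \cite{a-25} and, with the sharp constant, Takakura \cite{t-25}
derive extension theorems from division theorems of Skoda type, which they
must first establish. No such intermediate theorem is needed here.

\ms

Both theorems are proved in Section \ref{gen}. The whole estimate is in
Sections \ref{basic} and \ref{choice}; the rest is approximation and a
translation of hypotheses. Section \ref{examples} treats examples.

\section{The general framework}\label{gen}

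In Sections \ref{basic} and \ref{choice} the data are smooth. We fix Stein
open sets $\Omega\relcomp Y\subset X$, a trivialization of $H$ over $Y$,
and smooth strictly plurisubharmonic functions $\vp$ and $\sigma$ on $Y$.
We put
$$
\psi=\vp+\log|w|^2\quad\text{and}\quad t=-\sigma-\log|w|^2,
$$
and we assume that $t\ge t_0$ on $\Omega$ for some constant $t_0>0$.

\subsection{H\"ormander's inequality and the basic estimate}\label{basic}

The only $L^2$ estimate we need is the standard one of H\"ormander
\cite{h-65}, in the form given in \cite[Chapter VIII, Theorem 6.1]{d-12},
applied to the solution of least norm.

\begin{d-thm}[H\"ormander, Demailly]\label{horm}
Let $\theta$ be a smooth strictly plurisubharmonic function on a Stein
manifold $M$ of dimension $m$. If a smooth $(m,0)$-form
$u\in L^2(e^{-\theta})$ is orthogonal to all holomorphic forms in
$L^2(e^{-\theta})$, then
$$
\int_M|u|^2e^{-\theta}\le\int_M|\dbar u|^2_\theta\,e^{-\theta}.
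$$
Here, for a $(0,1)$-form $\beta$ and an $(m,0)$-form $F$, we set
$|\beta\wedge F|_\theta^2=c|F|^2$, where $c$ is the least function with
$\ii\,\bar\beta\wedge\beta\le c\,\ii\di\dbar\theta$.
\end{d-thm}

\begin{lem}\label{key}
Let $L$ be a smooth function on $(0,\infty)$ with $L>0$, $L'>0$ and
$(\log L)''\le0$. Let $F$ be a holomorphic $(n+1)$-form on $\Omega$ for
which
$$
\|F\|^2:=\int_\Omega L'(t)|F|^2e^{-\psi}
$$
is finite, and is least among all holomorphic forms equal to $F$ along
$Z$. Then
\begin{equation}\label{keyest}
\int_\Omega L''(t)|F|^2e^{-\psi}\le0
\end{equation}
(the value $-\infty$ being allowed).
\end{lem}

\begin{proof}
Put $p=L'/L$, so that $p>0$ and $p'\le0$. On the Stein manifold
$\Omega-Z$ consider
$$
u=p(t)F\quad\text{and}\quad\theta=\psi-\log L(t).
$$
Since $p^2L=pL'$ and $p(t)\le p(t_0)$, we have $u\in L^2(e^{-\theta})$.

Let $h\in L^2(e^{-\theta})$ be holomorphic on $\Omega-Z$. Because
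$L(t)\ge L(t_0)$, the form $h/w$ is square integrable on $\Omega$, so it
extends holomorphically across $Z$. Thus $h$ vanishes along $Z$. Also
$\|h\|<+\infty$, because $L'(t)\le p(t_0)L(t)$. The minimality of $F$ now
gives
$$
\int_{\Omega-Z}u\wedge\bar h\,e^{-\theta}
=\int_{\Omega-Z}L'(t)\,F\wedge\bar h\,e^{-\psi}=0 .
$$

Next, on $\Omega-Z$ we have $\dbar u=p'(t)\,\dbar t\wedge F$ and
$$
\ii\di\dbar\theta=\ii\di\dbar\vp+p(t)\,\ii\di\dbar\sigma
-p'(t)\,\ii\di t\wedge\dbar t .
$$
All three terms are nonnegative and the first is positive. Hence $\theta$
is strictly plurisubharmonic and $|\dbar u|^2_\theta\le-p'(t)|F|^2$.
Theorem \ref{horm} yields
$$
\int_\Omega(p^2L)(t)\,|F|^2e^{-\psi}\le\int_\Omega(-p'L)(t)\,|F|^2e^{-\psi}.
$$
The left side is finite, and $(p^2+p')L=L''$. This is \eqref{keyest}.
\end{proof}

\subsection{Choice of $L$, and extension for smooth weights}\label{choice}

\begin{prop}\label{smooth}
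Let $k$ be as in Theorem \ref{core} and smooth, and let $f$ be a
holomorphic $n$-form on $Z\cap Y$. Then there are extensions $F_\lambda$
of $f$ to $\Omega$, for $0<\lambda\le1$, such that
$$
\limsup_{\lambda\to0}\frac1{2\pi}\int_\Omega
k(t)e^{-\lambda t}|F_\lambda|^2e^{-\psi}
\le\|k\|_{L^1}\int_{Z\cap Y}|f|^2e^{-\vp}.
$$
\end{prop}

\begin{proof}
Define $L$ by
$$
L(0)=0,\qquad L'(x)=e^{-\lambda x}\int_0^xk(y)\,dy .
$$
Then
\begin{equation}\label{Lprop}
k(x)e^{-\lambda x}=L''(x)+\lambda L'(x)\quad\text{and}\quad
L'(x)\le\|k\|_{L^1}e^{-\lambda x}.
\end{equation}
The quotient $L''/L'=k/\!\int_0^xk-\lambda$ is decreasing, so
$$
L'(x)=\int_0^xL''\ge\frac{L''(x)}{L'(x)}\int_0^xL'
=\frac{L''(x)L(x)}{L'(x)} .
$$
That is, $(\log L)''\le0$.

By Cartan's Theorem B, $f$ has some extension $G$ to $Y$. On $\Omega$ the
weight $L'(t)e^{-\psi}$ is comparable to $|w|^{2\lambda-2}$, which is
integrable and bounded below. The extensions of $f$ to $\Omega$ of finite
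norm therefore form a closed affine subspace of a Hilbert space, and this
subspace contains $G$. Let $F_\lambda$ be its element of least norm. By
\eqref{Lprop}, Lemma \ref{key} and minimality,
\begin{align*}
\int_\Omega k(t)e^{-\lambda t}|F_\lambda|^2e^{-\psi}
&\le\lambda\|F_\lambda\|^2\le\lambda\|G\|^2\\
&\le\|k\|_{L^1}\int_\Omega\lambda|w|^{2\lambda-2}|G|^2e^{\lambda\sigma-\vp}.
\end{align*}
Now $\frac\lambda{2\pi}|w|^{2\lambda-2}\ii dw\wedge d\bar w$ is a
probability measure on the unit disk that concentrates at $0$ as
$\lambda\to0$. Using $w$ as a local coordinate near $Z$, we see that the
measures $\frac\lambda{2\pi}|w|^{2\lambda-2}|G|^2e^{\lambda\sigma-\vp}$ on
$Y$ converge weakly to the measure $|f|^2e^{-\vp}$ on $Z\cap Y$. Since
$\overline\Omega$ is compact, the proposition follows.
\end{proof}

The last step computes the residue at $\lambda=0$ of
$\int|w|^{2\lambda-2}|G|^2e^{-\vp}$. The same pole is used in \cite{mv-07}
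for the opposite purpose of showing that an estimate cannot be improved.

\subsection{Singular weights: proof of Theorem \ref{core}}

Replacing $\sigma$ by $\max(\sigma,0)$ preserves the hypotheses, since
$|w|\le1$, and can only increase $k(t)$. We may thus assume that
$\sigma\ge0$. The maximum principle, applied to $-t$, then gives
$$
0<t\le-\log|w|^2 .
$$

Cartan's Theorem B provides a section $\xi$ of $H$ over $X-V$ that does not
vanish identically on any component of $Z-V$. The manifold
$Y=(X-V)-\{\xi=0\}$ is Stein, and $\xi$ trivializes $H$ over it. Exhaust
$Y$ by an increasing sequence of Stein open sets $\Omega_j\relcomp Y$. On
a Stein manifold, every plurisubharmonic function is a decreasing limit of
smooth strictly plurisubharmonic functions \cite[Theorem 5.5]{fn-80}. Take
such sequences $\vp_j\searrow\vp$ and $\sigma_j\searrow\sigma$, and put
$t_j=-\sigma_j-\log|w|^2$. Since $t_j\nearrow t>0$, we may assume by
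compactness, after passing to a subsequence, that $t_j>0$ on
$\overline\Omega_j$. By convolution, choose smooth nonincreasing functions
$k_j$ with $k(x+1/j)\le k_j(x)\le k(x)$.

Proposition \ref{smooth} gives numbers $0<\lambda_j\le1/j$ and extensions
$F_j$ of $f$ to $\Omega_j$ with
$$
\frac1{2\pi}\int_{\Omega_j}W_j|F_j|^2
\le\|k\|_{L^1}\int_Z|f|^2e^{-\vp}+\frac1j,
\qquad W_j:=\frac{k_j(t_j)e^{-\lambda_jt_j-\vp_j}}{|w|^2}.
$$
Off $Z$ we have $W_j\ge k(1-\log|w|^2)e^{-\vp_1}$ and
$W_j\to W:=k(t)e^{-\vp}|w|^{-2}$. So the $F_j$ are locally uniformly
bounded on $Y-Z$, and hence on $Y$, by the maximum principle in the
variable $w$. A subsequence converges locally uniformly to an extension
$F$ of $f$ to $Y$, and $F$ satisfies \eqref{coreest} by Fatou's lemma.

Finally, in any local frame of $H$ the weight
$W\ge k(-\log|w|^2)e^{-\vp}$ is locally bounded below on $X-Z$. Thus $F$ is
locally square integrable there, and it extends holomorphically across
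$\{\xi=0\}-Z$ and then across $V-Z$. The remaining sets $Z\cap\{\xi=0\}$
and $Z\cap V$ have codimension at least $2$, so $F$ extends across them as
well. The identity $F|Z=f\wedge dw$ persists by continuity. \qed

\subsection{The function $R$: proof of Theorem \ref{main}}

We apply Theorem \ref{core} with
$$
\vp=\kappa+R,\qquad k(x)=\frac1{g(1+x)},\qquad\sigma=\alpha_0-a,
$$
where $\alpha_0=1-\log|w|^2$ and $a=g^{-1}\left(e^{-R}g(\alpha_0)\right)$.
Then $\|k\|_{L^1}=C(g)$, and $t=a-1\ge0$ by \eqref{berg-b}. Moreover
$$
k(t)e^{-\vp}=\frac{e^{-\kappa-R}}{g(a)}=\frac{e^{-\kappa}}{g(\alpha_0)}
$$
almost everywhere, so \eqref{coreest} becomes \eqref{mainest}. It remains
to check that $\vp$ and $\sigma$ are plurisubharmonic, the latter after a
change on a null set.

By \eqref{curv}, $\psi=\vp+\log|w|^2$ is plurisubharmonic. Each component
of $Z$ has a point near which $\vp$ is bounded above, so the generic Lelong
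number of $\psi$ along that component is at least that of $\log|w|^2$. By
Siu's decomposition theorem \cite{s-74}, this implies
$\ii\di\dbar\psi\ge\ii\di\dbar\log|w|^2$. Thus $\vp$ is plurisubharmonic.

Choose $\gamma_j\searrow1$ and $\ve_j>0$ so small that \eqref{berg-a} holds
and $\ve_j^2/(\gamma_j-1)\to0$. Let $\alpha_j$ be the corresponding
functions $\alpha$, and let
$v_j=\alpha_j-g^{-1}\left(e^{-R}g(\alpha_j)\right)$. On any compact subset
of $X-Z$ and for large $j$,
$$
\alpha_j-\alpha_0\ge\gamma_j-1-\ve_j^2/|w|^2\ge0,
$$
and therefore $v_j\le\alpha_j-a\le\gamma_j-1-\log|w|^2$. By the maximum
principle in the variable $w$, the plurisubharmonic functions $v_j$ are
locally uniformly bounded above on all of $X$. They converge to $\sigma$
almost everywhere. Hence $\sigma$ agrees almost everywhere with the upper
semicontinuous regularization of $\limsup v_j$, which is
plurisubharmonic. This proves Theorem \ref{main}. \qed

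\section{Specific denominators and constants}\label{examples}

The constant in \eqref{mainest} is optimal for every $g$. Indeed, let $X$
be the unit disk $\D$, with $\kappa=R=0$ and $f=1$. By the sub-mean value
inequality, the left side of \eqref{mainest} is at least
$\int_0^1\frac{2\,dr}{r\,g(1-\log r^2)}=C(g)$ for every extension.

In the next two subsections $0<s\le1$ and $C(g)=1$.

\subsection{Algebraic gain: the case $g(x)=s^{-1}e^{s(x-1)}$}

Here $g^{-1}(e^{-R}g(\alpha))=\alpha-R/s$, so \eqref{berg} says that $R$ is
plurisubharmonic and $R+s\log|w|^2\le0$. We obtain
$$
\int_X\frac{|F|^2e^{-\kappa}}{|w|^{2-2s}}
\le\frac{2\pi}s\int_Z|f|^2e^{-(R+\kappa)} .
$$
For $s=1$ this is the sharp form of Ohsawa's theorem on negligible weights
\cite{o-95} and, when $R=0$, of the Ohsawa--Takegoshi theorem.

\subsection{Logarithmic gain: the case $g(x)=s^{-1}x^{1+s}$}

With $R=0$ we obtain
$$
\int_X\frac{|F|^2e^{-\kappa}}{|w|^2\left(\log\frac e{|w|^2}\right)^{1+s}}
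\le\frac{2\pi}s\int_Z|f|^2e^{-\kappa}.
$$
The case $s=1$ is the sharp form of Demailly's estimate
\cite[Theorem 12.6]{d-00} in the present setting. Iterated logarithms are
handled in the same way. If $\ell_0(x)=x$, $\ell_{j+1}=1+\log\ell_j$ and
$g=s^{-1}\ell_0\cdots\ell_{N-1}\ell_N^{1+s}$, then $1/g=-(\ell_N^{-s})'$,
so again $C(g)=1$.

\subsection{Two examples concerning the hypotheses}\label{reading}

Subharmonicity with respect to a K\"ahler metric would not suffice in
\eqref{berg-a}, whatever constant depending on $g$ were allowed. Take
$X=\{|z|<\eta\}\times\D$ with coordinates $(z,w)$, $g(x)=e^{x-1}$, and
$$
R=-\kappa=-\log(|w|^2+\eta^2)+\eta^{-2}|z|^2-1 .
$$
Then $R$ is subharmonic for the Euclidean metric, and $R+\log|w|^2\le0$.
But by the sub-mean value inequality, every extension of $f=dz$ makes the
left side of \eqref{mainest} at least
$e^{-1}\log(1+\eta^{-2})\int_Z|f|^2$, and $\eta$ can be arbitrarily small.

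Nor may $V$ contain a component of $Z$. Take
$X=\D^2-\{(z,0):|z|\ge\frac12\}$ with coordinates $(z,\zeta)$, and let
$w=\zeta(2\zeta-1)/(2-\zeta)$, $V=\{\zeta=0\}$ and $\kappa=R=0$. Then $X-V$
is Stein and $Z\not\subset V$. By Hartogs' theorem, holomorphic forms on
$X$ extend to $\D^2$. So the square integrable form equal to
$dz/(z-\frac34)$ on $V$, and to $0$ on the other component of $Z$, has no
extension.

\end{document}
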